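\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathrm{F}_{\mu}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\ip}{\partial^{-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Op}{Op}

\title{Optimal decoupling of the water waves equations\\ into two Whitham equations in the shallow water regime}
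\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a time-independent change of unknowns which turns the water waves equations into two decoupled Whitham equations, with an error $O(\mu\eps^2(1+t))$ up to times of order $1/\eps$. No relation is assumed between the shallow water parameter $\mu$ and the small nonlinearity parameter $\eps$. The known bound was $O(\eps^2+(\mu\eps+\eps^2)t)$ up to times of order $1/\max(\mu,\eps)$. The construction rests on an explicit and exact conjugacy between the Saint-Venant system and two Burgers equations. We also prove that, within a large class of changes of unknowns, no decoupled model can improve either exponent in $\mu\eps^2$. Finally, for large amplitudes and unprepared Sobolev data, two Whitham equations and two phase functions give the precision $O(\mu\eps t)$.
\end{abstract}

\section{Introduction}
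\subsection{Motivations}

Whitham's equation \cite{Whitham} combines the nonlinearity of the inviscid Burgers equation with the exact dispersion relation of gravity waves. Unlike the Korteweg-de Vries equation (KdV), it is meant to be used when $\mu$ and $\eps$ are not comparable. This paper studies how accurately two such equations, one for each direction, can describe a general solution of the water waves equations.

In the KdV regime $\mu=\eps$, the splitting into two counter-propagating waves is due to Schneider and Wayne \cite{SW}, see also \cite{BCL,Wright}. Klein \textit{et al.} \cite{KLPS} compared the Whitham and KdV equations there. In the same regime, Bambusi \cite{Bambusi} combined a Birkhoff normal form with Kodama's transformation \cite{Kodama}. He approximated water waves to within $O(\eps^2)$, up to times of order $1/\eps$, by two fifth order equations of the KdV hierarchy. He also found coupling terms which obstruct the next step of his algorithm.

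Independent parameters were treated by Emerald \cite{Em2}. For data prepared to travel in one direction, he obtained an error $O(\mu\eps t)$ up to times of order $1/\eps$ \cite[Proposition 1.12]{Em2}. For general data in $W^{n,1}(\mathbb R)$, his main result \cite[Theorem 1.14 and Corollary 1.16]{Em2} gives, after a change of unknowns, the error
\begin{equation}\label{old}
O\big(\eps^2+(\mu\eps+\eps^2)t\big),\qquad 0\le t\le T/\max(\mu,\eps).
\end{equation}
To our knowledge these are still the best estimates for independent parameters, see the account in \cite{PSTT}. We replace \eqref{old} by
\[
O\big(\mu\eps^2(1+t)\big),\qquad 0\le t\le T/\eps,
\]
for the same two Whitham equations and a larger class of data. At the final time of \eqref{old}, the error goes down from $\eps$ to $\eps\min(\mu,\eps)$. On the line $\mu=\eps$ we recover the order reached by Bambusi.

A remainder of size $\mu\eps^2$ must contain no quadratic term, and must vanish identically when $\mu=0$. The first property is obtained by a normal form in the manner of Shatah \cite{Shatah}. For the second, we conjugate the Saint-Venant system exactly to two Burgers equations. We use for this the classical linear equation for the entropies of a $2\times2$ system \cite[Chapter 12]{Dafermos}. The two constructions have to agree at their common order, which we arrange with the three free parameters of Kodama's transformation.

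The order $\mu\eps^2$ is the limit of decoupling. A wave crossing the opposite one undergoes a deformation which does not commute with its own evolution. This is the mechanism behind the non-uniform phase shifts computed formally by Su and Mirie \cite{SuMirie}, and for $\mu=\eps$ it occurs at the order of Bambusi's obstruction. We turn it into a lower bound on the error.

\subsection{Main results}

We consider, for $x\in\mathbb R$, the water waves equations \cite{Lannes}
\begin{equation}\label{WW}
\begin{cases}
\pt\zeta-\frac1\mu\mathcal G^\mu[\eps\zeta]\psi=0,\\[2pt]
\pt\psi+\zeta+\frac\eps2(\px\psi)^2-\dfrac{\mu\eps}{2}\dfrac{(\frac1\mu\mathcal G^\mu[\eps\zeta]\psi+\eps\px\zeta\px\psi)^2}{1+\eps^2\mu(\px\zeta)^2}=0.
\end{cases}
\end{equation}
Here $\mathcal G^\mu[\eps\zeta]\psi=(\partial_z\Phi-\mu\eps\px\zeta\px\Phi)|_{z=\eps\zeta}$, where $(\mu\px^2+\partial_z^2)\Phi=0$ for $-1<z<\eps\zeta$, $\Phi|_{z=\eps\zeta}=\psi$ and $\partial_z\Phi|_{z=-1}=0$. The parameters lie in the shallow water regime $\mathcal A=\{0<\mu\le\mu_{\max},\ 0<\eps\le1\}$. The number $\mu_{\max}$ is fixed, and the constants in $\lesssim$ and $O(\cdot)$ are uniform on $\mathcal A$. We set
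\[
F(\xi)=\sqrt{\tanh(\xi)/\xi},\qquad \omega(\xi)=\xi F(\xi),\qquad \F=F(\sqrt\mu D),\qquad \omega_\mu(\xi)=\xi F(\sqrt\mu\xi).
\]
The two Whitham equations are
\begin{equation}\label{Wh}
\pt r+\F\px r+\tfrac{3\eps}2r\px r=0,\qquad \pt s-\F\px s-\tfrac{3\eps}2s\px s=0.
\end{equation}
Regularity indices are integers, and a space and its square have the same name.

\begin{defi}
If the primitives of $f$ have finite limits at $\pm\infty$, then $\ip f$ is the primitive whose two limits are opposite. For $k\ge1$, $E^k$ is the space of $f\in H^k(\mathbb R)$ for which
\[
[f]=\sup_{t\in\mathbb R}|\ip e^{t\F\px}f|_{L^\infty}
\]
is defined and finite, with the norm $|f|_{E^k}=|f|_{H^k}+[f]$.
\end{defi}

By Lemma \ref{lemE}, $W^{k+1,1}\subset L^1\cap H^k\subset E^k$ and $\px H^{k+1}\subset E^k$, uniformly in $\mu$. We describe a solution of \eqref{WW} by the unknown $u=(u^+,u^-)$, where
\begin{equation}\label{defu}
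u^\pm=\tfrac12\F^{-29/12}(\zeta\pm\F\px\psi).
\end{equation}

\begin{defi}\label{defN}
Let $\kappa=-5/6$ and, near the origin of $\mathbb R^3$,
\begin{equation}\label{eta}
\eta(\rho;R,S)=\kappa(R-S)+\frac S\pi\int_0^1\sqrt{\frac{1-\theta}{\theta}}\sqrt{\frac{2+R+\theta S}{2+\rho+\theta S}}\Big(\frac{1+\kappa\rho}{2+\rho+\theta S}+2\kappa\Big)\dd\theta.
\end{equation}
For $u$ small in $E^3$, introduce the Riemann invariants and the phases
\begin{gather*}
R=\sqrt{1+u^++u^-}-1+\tfrac12(u^+-u^-),\qquad S=\sqrt{1+u^++u^-}-1-\tfrac12(u^+-u^-),\\
\phi^+(x)=\ip[\eta(\rho;R,S)](x)\big|_{\rho=R(x)},\qquad \phi^-(x)=\ip[\eta(\rho;S,R)](x)\big|_{\rho=S(x)}.
\end{gather*}
Then $\N^0(u)=(r,s)$ is defined by
\begin{equation}\label{N0}
r(x+\phi^+(x))=\big(R+\tfrac\kappa2R^2\big)(x),\qquad s(x+\phi^-(x))=\big(S+\tfrac\kappa2S^2\big)(x).
\end{equation}
Let $B=Q^\mu-Q^0$, where $Q^\mu$ is the explicit quadratic map \eqref{Qmu}. We set
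\[
\N=\N^0+B,\qquad \mathcal T=(\N^0)^{-1}\circ(\Id-B).
\]
\end{defi}

These maps depend neither on time nor on $\eps$. Our main result is the following.

\begin{thm}\label{main}
For every $k\ge3$ there is $n$ such that, for every $M>0$, there are $\eps_0,T,C>0$ with the following property. Let $(\mu,\eps)\in\mathcal A$ with $\eps\le\eps_0$, and $|\zeta_0|_{E^n}+|\px\psi_0|_{E^n}\le M$. The solution of \eqref{WW} with data $(\zeta_0,\psi_0)$ and the solution $w=(r,s)$ of \eqref{Wh} with data $\eps^{-1}\N(\eps u(0))$ exist on $[0,T/\eps]$, and on this interval
\begin{align}
|\eps^{-1}\N(\eps u(t))-w(t)|_{E^k}&\le C\mu\eps^2t,\label{est1}\\
|u(t)-\eps^{-1}\mathcal T(\eps w(t))|_{E^k}&\le C\mu\eps^2(1+t).\label{est2}
\end{align}
In particular, if $(\zeta_{\rm Wh},\psi_{\rm Wh})$ corresponds to $\eps^{-1}\mathcal T(\eps w)$ through \eqref{defu}, then
\[
|\zeta-\zeta_{\rm Wh}|_{H^k}+|\px\psi-\px\psi_{\rm Wh}|_{H^k}\le C\mu\eps^2(1+t).
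\]
\end{thm}

To state the optimality, we allow other changes of unknowns and other models. Only the right-going wave is needed.

\begin{defi}\label{defdec}
Let $n\ge3$ and $K\ge1$. A \emph{decoupled description of type $(n,K)$} is a pair $(\N',\Psi)$ as follows.
\begin{itemize}
\item[(a)] $\N'(u)=\ell(D)u^++Q'(u,u)+\cC'(u)$ is a scalar function, defined for $u$ small in $E^n$. The three terms are bounded in $H^2$ by $K|u|_{E^n}$, $K|u|_{E^n}^2$ and $K|u|_{E^n}^3$. The map $Q'$ is symmetric bilinear and commutes with translations, and $|\ell|\ge1/K$ on $[1,3]$.
\item[(b)] For each $t\ge0$, $\Psi_t$ maps a neighbourhood of $0$ in $H^2$ to $L^2$, and for some $C_t$,
\[
|\Psi_t(r)-\Psi_t(\tilde r)-e^{-t\F\px}(r-\tilde r)|_{L^2}\le C_t(|r|_{H^2}+|\tilde r|_{H^2})|r-\tilde r|_{H^2}.
\]
\end{itemize}
\end{defi}

No structure is required of $\cC'$. The first component of $\N$ and the Whitham flow form such a pair, with $(n,K)$ independent of $\mu$.

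\begin{thm}\label{opt}
Let $n,N\ge3$ and $K\ge1$. There are $\mu_0,\tau,M>0$ such that the following holds for every $\mu\le\mu_0$ and every decoupled description of type $(n,K)$. There is a time $t\in[0,\tau/\mu]$, and for each small $\eps$ a solution of \eqref{WW} with $u(0)$ in the Schwartz class and $|u(0)|_{W^{N,1}}\le M$, such that
\[
\limsup_{\eps\to0}\ \eps^{-3}\big|\N'(\eps u(t))-\Psi_t\big(\N'(\eps u(0))\big)\big|_{L^2}\ge1.
\]
\end{thm}

Hence no description of a fixed type satisfies \eqref{est1} with the right-hand side $o(\mu)\eps^2(1+t)$ or $\mu\,o(\eps^2)(1+t)$.

Our last result requires neither $\eps\le\eps_0$ nor any decay. Let
\[
\lambda_+(R,S)=1+\tfrac32R-\tfrac12S,\qquad \lambda_-(R,S)=-1+\tfrac12R-\tfrac32S.
\]

\begin{thm}\label{large}
For every $k\ge3$ there is $n$ such that, for all $M,T_0,h_{\min}>0$, there are $T,C>0$ with the following property. Let $(\mu,\eps)\in\mathcal A$, and let $(\zeta,\psi)$ solve \eqref{WW} on $[0,T_0/\eps]$ with $|\zeta|_{H^n}+|\px\psi|_{H^n}\le M$ and $h=1+\eps\zeta\ge h_{\min}$. Set
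\[
R=\frac{\sqrt h-1}\eps+\frac12\F\px\psi,\qquad S=\frac{\sqrt h-1}\eps-\frac12\F\px\psi,
\]
and let $(r,s)$ solve \eqref{Wh} with data $(R,S)|_{t=0}$. Write $\tilde R=r(t,x+\alpha)$ and $\tilde S=s(t,x+\beta)$. Then the system
\begin{equation}\label{phases}
\pt\alpha+\lambda_+(\eps\tilde R,\eps\tilde S)\px\alpha=\tfrac\eps2\tilde S,\qquad
\pt\beta+\lambda_-(\eps\tilde R,\eps\tilde S)\px\beta=-\tfrac\eps2\tilde R,
\end{equation}
with zero data, has a solution on $[0,T/\eps]$, and
\[
|R-\tilde R|_{H^k}+|S-\tilde S|_{H^k}\le C\mu\eps t.
\]
\end{thm}

\begin{rem}
\begin{itemize}
\item The solutions considered in Theorem \ref{large} are provided by \cite[Theorem 4.16 and Subsection 4.3.5]{Lannes}. If $S(0)=0$, then $s=\alpha=0$, and we recover the unidirectional estimate of \cite{Em2}.
\item For $\eps\ge\eps_0$, the bound \eqref{old} is of order one, whereas $\mu\eps t\le\eps_0^{-1}\mu\eps^2t$. Theorems \ref{main} and \ref{large} thus give the precision $\mu\eps^2$ on all of $\mathcal A$. For $\eps\ge\eps_0$, however, the phases solve a coupled dispersionless system, and we do not obtain a time-independent transformation.
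\item We do not keep track of the loss of derivatives $n-k$.
\end{itemize}
\end{rem}

\subsection{Outline}

Section \ref{secSV} treats the case $\mu=0$. Section \ref{secWh} restores the dispersion and proves Theorem \ref{main}. Theorems \ref{opt} and \ref{large} are proved in Sections \ref{secopt} and \ref{seclarge}. The appendix contains the functional estimates and the results quoted on \eqref{WW}.

\section{Exact decoupling of the Saint-Venant system}\label{secSV}

We show here that $\N^0$ conjugates the Saint-Venant system to two Burgers equations, and that it is invertible. The pairs $(\eps\zeta,\eps\psi)$ and $(\eps r,\eps s)$ solve \eqref{WW} and \eqref{Wh} with $\eps=1$. In Sections \ref{secSV} to \ref{secopt} we therefore set $\eps=1$ in the equations and study small solutions. We use a version of the almost smooth maps of \cite{Bambusi}.

\begin{nota}
For $k\ge3$, let $P^k=\{\phi\in L^\infty:\phi'\in H^{k-1}\}$. It is a Banach algebra which contains $H^k$ and $\ip E^k$, and it acts on $H^k$ by multiplication.

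Consider a map between the scales $H^k$, $E^k$, $P^k$ or their products. We call it \emph{regular} if for all $j,k$ there are $n,\delta,C$, independent of $\mu$, such that it is $C^j$ from the ball of radius $\delta$ at index $n$ to the space of index $k$, with derivatives of order at most $j$ bounded by $C$. Regular maps fixing the origin can be composed. We write $\cO_j$ for a regular map on the scale $E^k$ which vanishes to order $j$ at $0$, so that $|\cO_j(u)|_{E^k}\lesssim|u|_{E^n}^j$. If $Y$ is linear, we set
\[
\{G,Y\}(u)=\dd G(u)Yu-YG(u).
\]
The norms always refer to the actual value of $\mu$, even for objects with a superscript $0$.
\end{nota}

The equations \eqref{Wh} read $\pt w=X_1^\mu w+W(w)$, with
\[
X_1^\mu=\mathrm{diag}(-\F\px,\F\px),\qquad W(r,s)=\tfrac32(-r\px r,s\px s).
\]
For $\zeta=u^++u^-$ and $v=u^+-u^-$, we write the Saint-Venant system
\[
\pt\zeta+\px((1+\zeta)v)=0,\qquad \pt v+\px\zeta+v\px v=0
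\]
as $\pt u=X_1^0u+X_2^0(u)$, with $X_2^0$ quadratic. It is equivalent to $\pt R+\lambda_+\px R=0$, $\pt S+\lambda_-\px S=0$.

\subsection{A family of entropies}

\begin{lem}\label{entropy}
The function $\eta$ is analytic near $0$. There is an analytic function $\varphi(\rho;R,S)$ with $\varphi(\rho;0,0)=0$, $\partial_R\varphi=\lambda_+\partial_R\eta$, $\partial_S\varphi=\lambda_-\partial_S\eta$, and
\begin{equation}\label{speed}
\lambda_+(R,S)\big(1+\eta(R;R,S)\big)-\varphi(R;R,S)=1+\tfrac32\big(R+\tfrac\kappa2R^2\big).
\end{equation}
Moreover $\eta(\rho;R,0)=\kappa R$ and $\partial_S\eta(\rho;0,0)=\frac14-\frac3{16}\rho+O(\rho^2)$.
\end{lem}

\begin{proof}
Analyticity is clear from \eqref{eta}. The flux $\varphi$ exists if and only if
\begin{equation}\label{EPD}
(2+R+S)\partial_R\partial_S\eta=\tfrac12(\partial_R\eta+\partial_S\eta).
\end{equation}
This equation is solved by $R-S$, and by $\sqrt{(S-y)(2+R+y)}$ for each $y<S$. For $S>0$, the substitution $y=\theta S$ puts the second term of \eqref{eta} in the form
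\[
\int_0^S\sqrt{(S-y)(2+R+y)}\;y^{-1/2}g(\rho,y)\,\dd y,
\]
with $g$ analytic. The integrand and its $R$-derivative vanish at $y=S$, so we may differentiate under the integral sign. Thus \eqref{EPD} holds for $S>0$, and near the origin by analyticity.

Let $a=2+\rho$. Write $S(1-\theta)=(a+S)-(a+\theta S)$ and use
\[
\frac1\pi\int_0^1\frac{\dd\theta}{\sqrt{\theta(1-\theta)}\,(a+\theta S)}=\frac1{\sqrt{a(a+S)}},\qquad
\frac1\pi\int_0^1\sqrt{\frac{1-\theta}\theta}\,\dd\theta=\frac12.
\]
We get $1+\eta(\rho;\rho,S)=(1+\kappa\rho)\sqrt{1+S/a}$. The $S$-derivative of the left-hand side of \eqref{speed} is therefore $-\frac12(1+\eta)+(a+S)\partial_S\eta=0$. At $S=0$ we have $\eta=\kappa R$ and $\varphi=\kappa(R+\frac34R^2)$, which proves \eqref{speed}. The last claim follows by expanding
\[
\partial_S\eta(\rho;0,0)=-\kappa+\frac12\Big(1+\frac\rho2\Big)^{-1/2}\Big(\frac{1+\kappa\rho}{2+\rho}+2\kappa\Big).\qedhere
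\]
\end{proof}

\subsection{From the Saint-Venant system to two Burgers equations}

\begin{prop}\label{conj}
The map $\N^0$ is regular on the scale $E^k$, and
\begin{equation}\label{exact}
\dd\N^0(u)\big(X_1^0u+X_2^0(u)\big)=X_1^0\N^0(u)+W(\N^0(u)).
\end{equation}
Moreover $\N^0=\Id+Q^0+\cC$, where $\cC=\cO_3$ and
\begin{equation}\label{Q0}
Q^0(u)^\pm=\tfrac56\px u^\pm\,\ip u^\pm-\tfrac{13}{24}(u^\pm)^2-\tfrac14\px(u^\pm\ip u^\mp)-\tfrac18(u^\mp)^2.
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda(u)=(R+\frac\kappa2R^2,S+\frac\kappa2S^2)$. As $E^k$ is a Banach algebra, $R$, $S$ and $\Lambda$ are analytic functions of $u$ near $0$ in $E^k$. Expand $\eta=\sum_j\rho^j\eta_j(R,S)$, where $\eta_j(0,0)=0$. Then
\[
\phi^+=\sum_{j\ge0}R^j\,\ip\eta_j(R,S)
\]
is a normally convergent power series from a small ball of $E^k$ to $P^k$. The same holds for $\phi^-$. Lemma \ref{lemcomp} now shows that $\N^0$ is regular.

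Denote by $\pt$ the derivative in the direction $X_1^0u+X_2^0(u)$. For fixed $\rho$ we have $\pt\eta(\rho;R,S)=-\px\varphi(\rho;R,S)$, and $\varphi(\rho;R,S)$ vanishes at $x=\pm\infty$. Hence $\pt\ip\eta=-\varphi$. The operator $\pt+\lambda_+\px$ annihilates $R$, so the substitution $\rho=R(x)$ creates no further term. By \eqref{speed},
\[
(\pt+\lambda_+\px)(x+\phi^+)=\lambda_+(1+\eta)-\varphi=1+\tfrac32\Lambda^+.
\]
Applying the same operator to $r(x+\phi^+)=\Lambda^+$ gives $\pt r+(1+\frac32r)\px r=0$. The equation for $s$ follows from the symmetry $x\to-x$, $R\leftrightarrow S$.

Finally, $R=u^+-\frac18(u^++u^-)^2+\cO_3$. By Lemma \ref{entropy}, there is a quadratic form $p_0$ on $\mathbb R^2$ such that, up to cubic terms,
\begin{equation}\label{phiexp}
\phi^+=\kappa\ip u^++\tfrac14\ip u^--\tfrac3{16}u^+\ip u^-+\ip p_0(u^+,u^-).
\end{equation}
By Lemma \ref{lemcomp},
\begin{equation}\label{rexp}
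r=\Lambda^+-\phi^+\px\Lambda^++\tfrac12\px\big((\phi^+)^2\px\Lambda^+\big)+\cO_4.
\end{equation}
Collecting the quadratic terms gives \eqref{Q0}.
\end{proof}

\begin{prop}\label{inv}
Let $k\ge3$. For $w$ small in $E^{k+1}$, the equation $\N^0(u)=w$ has a unique small solution $u=(\N^0)^{-1}(w)$ in $E^k$. If $\tilde u$ and $\N^0(\tilde u)$ are small in $E^k$, then
\[
|\tilde u-(\N^0)^{-1}(w)|_{E^k}\lesssim|\N^0(\tilde u)-w|_{E^k}.
\]
\end{prop}

\begin{proof}
The map $\Lambda$ is induced by an analytic local diffeomorphism of $\mathbb R^2$ fixing $0$. Thus $\Lambda^{-1}$ is Lipschitz near $0$ in $E^k$. By \eqref{N0}, the equation is $u=\Gamma_w(u)$, where
\[
\Gamma_w(u)=\Lambda^{-1}\big(w^+\circ(\Id+\phi^+(u)),\,w^-\circ(\Id+\phi^-(u))\big).
\]
The maps $\phi^\pm$ are Lipschitz from a small ball of $E^k$ to $P^k$. Lemma \ref{lemcomp} gives $|\Gamma_w(u)|_{E^k}\lesssim|w|_{E^k}$ and
\[
|\Gamma_w(u)-\Gamma_{\tilde w}(\tilde u)|_{E^k}\lesssim|w|_{H^{k+1}}|u-\tilde u|_{E^k}+|w-\tilde w|_{E^k}.
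\]
Both claims follow from the contraction principle.
\end{proof}

\section{Conjugating the water waves equations to two Whitham equations}\label{secWh}

This section proves Theorem \ref{main}. The symbol class $\cM$ and the bilinear multipliers $\Op(\cdot)$ are defined before Lemma \ref{lemM}. We write $\xi=\xi_1+\xi_2$.

\subsection{From the water waves equations to a quadratic system}

Let $m=F^{-29/12}$ and $\xi_0=\xi$. Given three signs $(\iota_0;\iota_1,\iota_2)$, set $c_j=\iota_jF(\xi_j)$, $\omega_j=c_j\xi_j$ and
\begin{equation}\label{b}
b(\xi_1,\xi_2)=\frac{m(\xi)}{m(\xi_1)m(\xi_2)}\,\frac{c_0}4\Big(\frac1{c_0c_1}+\frac1{c_0c_2}+\frac1{c_1c_2}+\omega_1\omega_2-\omega_0(\omega_1+\omega_2)\Big).
\end{equation}
We omit the signs from the notation. Each $b$ is even and belongs to $\cM$.

\begin{prop}\label{expand}
In the unknown \eqref{defu}, the water waves equations read
\[
\pt u=X(u)=X_1^\mu u+X_2^\mu(u)+\mu X_3(u),\qquad
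X_2^\mu(u)^{\iota_0}=-\px\sum_{\iota_1,\iota_2}\Op\big(b(\sqrt\mu\,\cdot)\big)(u^{\iota_1},u^{\iota_2}).
\]
The maps $X_2^\mu$, $\mu^{-1}(X_2^\mu-X_2^0)$ and $X_3$ are regular from the scale $H^k$ to the scale $E^k$, and $X_3$ vanishes to third order at $0$.
\end{prop}

\begin{proof}
Let $v=\px\psi$, $G(\zeta)=\frac1\mu\mathcal G^\mu[\zeta]$ and $z=(G(\zeta)\psi+v\px\zeta)/(1+\mu(\px\zeta)^2)$. By Proposition \ref{known}(i) and Lemma \ref{lemE}, $|G(\zeta)\psi|_{E^k}\lesssim|v|_{H^n}$ for $\zeta$ small in $H^n$. Proposition \ref{known}(ii) reads
\begin{equation}\label{shape}
\dd_\zeta(G(\zeta)\psi)\,\dot\zeta=-\px(\dot\zeta v)-\mu G(\zeta)(\dot\zeta z)+\mu\px(\dot\zeta z\px\zeta).
\end{equation}
By iteration, each shape derivative is a finite sum of expressions built from $G(\zeta)$, $\px$, products and division by $1+\mu(\px\zeta)^2$. The outermost operation is always $G(\zeta)$ or $\px$. So $(\zeta,v)\mapsto G(\zeta)\psi$ is regular from the scale $H^k$ to the scale $E^k$.

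Integrate \eqref{shape} along $\theta\zeta$, $0\le\theta\le1$, and use $G(0)=-\px^2\F^2$. Up to $\mu$ times regular maps of cubic order between these scales, \eqref{WW} becomes
\begin{align*}
\pt\zeta&=-\F^2\px v-\px(\zeta v)-\mu\F^2\px^2(\zeta\,\F^2\px v),\\
\pt v&=-\px\zeta-\tfrac12\px(v^2)+\tfrac\mu2\px(\F^2\px v)^2.
\end{align*}
By scaling, it is enough to compute the symbols for $\mu=1$. A unit Fourier mode of $u^{\iota_j}$ contributes $1$, $1/c_j$ and $i\omega_j$, each divided by $m(\xi_j)$, to $\zeta$, $v$ and $\F^2\px v$. Since $\hat u^{\iota_0}=\frac12m(\hat\zeta+c_0\hat v)$, the four quadratic terms add up to \eqref{b}. The claims on $X_2^\mu$ follow from Lemma \ref{lemM}.
\end{proof}

\subsection{Resolution of the homological equation}

Let $b^W=\frac34\iota_0$ if the three signs are equal, and $b^W=0$ otherwise. We look for a quadratic map with the symbols
\[
q=\frac{\xi\,(b-b^W)}{\omega_0-\omega_1-\omega_2}.
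\]
They are unchanged when all signs are reversed, and symmetric under the exchange of $(\iota_1,\xi_1)$ and $(\iota_2,\xi_2)$. Three cases remain.

\begin{lem}\label{symbols}
The function $p=\xi_1\xi_2q$ is even and belongs to $\cM$. Up to terms of order four at the origin, it equals
\[
\tfrac5{12}(\xi_1^2+\xi_2^2)-\tfrac{13}{24}\xi_1\xi_2,\qquad -\tfrac18\xi_1\xi,\qquad -\tfrac18\xi_1\xi_2
\]
in the cases $(+;+,+)$, $(+;+,-)$ and $(+;-,-)$ respectively. If $\iota_1\ne\iota_0$, then $p(\xi_1,0)=0$.
\end{lem}

\begin{proof}
The function $\omega$ is odd and increasing, and for $y>0$,
\[
\frac{\omega''(y)}{\omega(y)}=\frac{\tanh''y}{2\tanh y}-\frac14\Big(\frac1y-\frac{\tanh'y}{\tanh y}\Big)^2<0.
\]
Since $\omega''\sim-y$ at $0$ and $\omega''\sim-\frac14y^{-3/2}$ at $+\infty$, we have $-\omega''(y)\gtrsim y(1+y)^{-5/2}$.

\emph{Case $(+;+,+)$.} By Lemma \ref{lemM}(i), $\omega(\xi_1)+\omega(\xi_2)-\omega(\xi)=\xi_1\xi_2\xi\gamma_1$ with $\gamma_1\in\cM$. For $\xi_1,\xi_2\ge0$, the left-hand side is $-\int_0^{\xi_1}\int_0^{\xi_2}\omega''(y+y')\,\dd y\,\dd y'$, so
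\[
\gamma_1\gtrsim(1+|\xi_1|+|\xi_2|)^{-5/2}.
\]
This bound holds everywhere, because $\gamma_1$ is even and symmetric in $(\xi_1,\xi_2,-\xi)$. Hence $p=-(b-\frac34)/\gamma_1\in\cM$. We have $\gamma_1(0)=\frac12$, and $F(y)=1-y^2/6+O(y^4)$ gives, up to order four,
\[
b=\frac34\Big(1+\frac{29}{36}\xi_1\xi_2\Big)\Big(1-\frac{\xi^2}6\Big)\Big(1-\frac{\xi^2-\xi_1\xi_2}9\Big)=\frac34-\frac5{24}\xi^2+\frac{11}{16}\xi_1\xi_2.
\]
This yields the first expansion.

\emph{Cases $(+;+,-)$ and $(+;-,-)$.} The denominators of $q$ are respectively $\xi_2\gamma_2$ and $\xi\gamma_3$, where
\[
\gamma_2=F(\xi_2)+\int_0^1\omega'(\xi_1+\theta\xi_2)\,\dd\theta\ge F(\xi_2),\qquad
\gamma_3=F(\xi)+\int_0^1\omega'(\theta\xi-\xi_2)\,\dd\theta\ge F(\xi).
\]
So $p=\xi_1\xi b/\gamma_2$ and $p=\xi_1\xi_2b/\gamma_3$ belong to $\cM$. In both cases $b(0)=-\frac14$, and $\gamma_2(0)=\gamma_3(0)=2$. These formulas and the symmetry also give the last claim.
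\end{proof}

We can therefore write
\[
q=a_1(\xi_1)\frac{\xi_1}{\xi_2}+a_2(\xi_2)\frac{\xi_2}{\xi_1}+a_0(\xi_1,\xi_2),
\]
where $a_1(y)=p(y,0)/y^2$, $a_2(y)=p(0,y)/y^2$ and $a_0$ are even elements of $\cM$. We define
\begin{multline}\label{Qmu}
Q^\mu(u)^{\iota_0}=\sum_{\iota_1,\iota_2}\Big(\ip u^{\iota_2}\;a_1(\sqrt\mu D)\px u^{\iota_1}+\ip u^{\iota_1}\;a_2(\sqrt\mu D)\px u^{\iota_2}\\
+\Op\big(a_0(\sqrt\mu\,\cdot)\big)(u^{\iota_1},u^{\iota_2})\Big).
\end{multline}
By Lemma \ref{symbols}, this formula reduces to \eqref{Q0} when $\mu=0$. The constants $-5/6$ and $-29/12$ were chosen to obtain this agreement.

\begin{prop}\label{homol}
We have $Q^\mu=\cO_2$, $B=Q^\mu-Q^0=\mu\cO_2$, and, for $\mu=0$ as well,
\begin{equation}\label{hom}
\{Q^\mu,X_1^\mu\}+X_2^\mu=W.
\end{equation}
\end{prop}

\begin{proof}
The bounds follow from Lemmas \ref{lemE} and \ref{lemM} and the identity $\ip g\,\px f=\px(f\ip g)-fg$. Next, $\{Q^\mu,X_1^\mu\}$ is a sum of bilinear multipliers. This is clear for the terms in $a_0$. A term in $a_1$ has the form $\ip g\,Af$, with $A$ a Fourier multiplier, and occurs only if $\iota_1=\iota_0$. Its contribution is
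\[
\iota_0[\F\px,\ip g]Af-\iota_2(\F g)Af,
\]
to which Lemma \ref{lemM}(iii) applies. The terms in $a_2$ are symmetric. For $\mu=1$ the total symbol is $i(\omega_0-\omega_1-\omega_2)q=i\xi(b-b^W)$, which is \eqref{hom}. The general case follows by scaling, and the case $\mu=0$ is the quadratic part of \eqref{exact}.
\end{proof}

\subsection{From the normal form to the error estimates}

Let $\cL=X_1^\mu-X_1^0=\mu\cO_1$, and define the defect
\[
\D(u)=\dd\N(u)X(u)-X_1^\mu\N(u)-W(\N(u)).
\]

\begin{prop}\label{defect}
We have $\D=\mu\cO_3$.
\end{prop}

\begin{proof}
We omit the argument $u$. Since $\N=\Id+Q^\mu+\cC$, equation \eqref{hom} gives
\[
\D=W-W(\N)+\dd Q^\mu X_2^\mu+\{\cC,X_1^\mu\}+\dd\cC\,X_2^\mu+\mu\,\dd\N X_3.
\]
The same expression with $\mu=0$ vanishes, by \eqref{exact}. Subtracting it, we get
\begin{multline}\label{Dform}
\D=\big(W(\N^0)-W(\N^0+B)\big)+\big(\dd B\,X_2^\mu+\dd Q^0(X_2^\mu-X_2^0)\big)\\
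+\{\cC,\cL\}+\dd\cC\,(X_2^\mu-X_2^0)+\mu\,\dd\N X_3.
\end{multline}
Each term is $\mu\cO_3$, by Propositions \ref{conj}, \ref{expand} and \ref{homol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After rescaling, $u$ and $w$ have size $\eps$. Choose indices $k\ll k_1\ll k_2\ll k_3\ll n$, each large in terms of the previous one. By Proposition \ref{known}(iii), $|u|_{H^{k_3}}\lesssim\eps$ on $[0,T/\eps]$. By Proposition \ref{expand}, $u$ is $C^1$ with values in $E^{k_2}$, and Duhamel's formula gives
\[
|u(t)|_{E^{k_2}}\le|u(0)|_{E^{k_2}}+C\eps^2t\lesssim\eps.
\]
For $\eps\le\eps_0$, the function $\tilde w=\N(u)$ is thus defined, and it is $O(\eps)$ in $E^{k_1+1}$. It solves
\begin{equation}\label{wtilde}
\pt\tilde w=X_1^\mu\tilde w+W(\tilde w)+\D(u),\qquad |\D(u)|_{E^{k_1}}\lesssim\mu\eps^3.
\end{equation}
After decreasing $T$, Lemma \ref{lemWh} yields $|\tilde w-w|_{E^{k_1}}\lesssim\mu\eps^3t$, which is \eqref{est1}.

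In particular $|u-w|_{E^{k_1}}\lesssim\eps^2$. Since $B$ is quadratic and of size $\mu$,
\[
\N^0(u)-(w-B(w))=\tilde w-w+B(w)-B(u)=O\big(\mu\eps^3(1+t)\big)\quad\text{in }E^k.
\]
Proposition \ref{inv} gives \eqref{est2}. The last estimate holds because $\zeta=\F^{29/12}(u^++u^-)$, $\px\psi=\F^{17/12}(u^+-u^-)$ and $0<F\le1$.
\end{proof}

\section{Optimality of the precision}\label{secopt}

To prove Theorem \ref{opt}, we isolate a coupling term in the defect, make it resonate, and show that no description can hide its effect.

\subsection{Computation of the coupling term}

Let $\D_3$ be the cubic term of the Taylor expansion of $\D$. Set
\[
\D_{\rm odd}(f,g)=\D_3(f,g)^+-\D_3(f,-g)^+.
\]

\begin{lem}\label{coupling}
Let $k$ be large. For $(f,g)$ in a bounded set of $E^k$ and $\sigma=\ip g$,
\[
\big|\D_{\rm odd}(f,g)+\tfrac98\mu\,\sigma\,\px^2\big((\px f)^2\big)\big|_{L^2}\lesssim\mu^2+\mu|g|_{H^k}.
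\]
\end{lem}

\begin{proof}
Let $\cC_3$ be the cubic part of $\cC$. By \eqref{Dform}, $\D_3$ is the sum of the cubic part of $\mu X_3$ and of
\begin{equation}\label{D3}
-\dd W\,B+\dd B\,X_2^\mu+\dd Q^0(X_2^\mu-X_2^0)+\{\cC_3,\cL\}.
\end{equation}
Every term carries a factor $\mu$. We may therefore discard any contribution in which one factor $g$ is estimated in a Sobolev norm. By Proposition \ref{expand}, this covers the occurrences of $g$ in $X_3$, $X_2^\mu$ and $X_2^\mu-X_2^0$. It also covers $\ip(\cL u)^-=(\F-1)g$, and primitives of products containing $g$, by Lemma \ref{lemE}. Finally, it covers the commutators of $\sigma$ with Fourier multipliers, by Lemma \ref{lemM}(iii). So we keep $g$ only through $\sigma$, treat $\sigma$ as a constant, and retain the odd terms.

In $Q^\mu(u)^+$, the term containing $\sigma$ is $\sigma A^\mu f$, where $A^\mu=2a_1(\sqrt\mu D)\px$ for the signs $(+;+,-)$. By \eqref{b},
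\[
2a_1(y)=\frac{F(y)^{-1}-2-y^2F(y)^3}{2(1+\omega'(y))}=-\frac14-\frac{13}{48}y^2+O(y^4).
\]
Thus $A^\mu=-\frac14\px+\frac{13}{48}\mu\px^3+O(\mu^2)$. From now on, the maps $Q^\mu$, $X_2^\mu$, $W$, $\cL$ are evaluated at $(f,0)$ and we take their first components. In particular $X_2^0=W=-\frac32f\px f$ and $\cL=-\frac\mu6\px^3+O(\mu^2)$. By \eqref{phiexp} and \eqref{rexp}, the terms of $\cC_3^+$ which contain $g$ only through $\sigma$ are
\[
\sigma Z(f)+\tfrac1{32}\sigma^2\px^2f,\qquad Z(f)=\tfrac3{16}f\px f-\tfrac14\px Q^0.
\]
The coefficient of $\sigma$ in \eqref{D3} is therefore, up to $O(\mu^2)$,
\[
\tfrac{13}{48}\mu\Big(\tfrac32\px(f\px^3f)-\tfrac32\px^3(f\px f)\Big)+\tfrac3{16}\{f\px f,\cL\}-\tfrac14\px\big(X_2^\mu-X_2^0+\{Q^0,\cL\}\big).
\]
Translation invariance gives $\{Q^\mu,\px\}=0$, so \eqref{hom} reads $X_2^\mu-X_2^0+\{Q^\mu,\cL\}=0$. Hence the last term is $O(\mu^2)$. Set
\[
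J=\px^3(f\px f)-\px(f\px^3f)=\tfrac32\px^2\big((\px f)^2\big).
\]
The first two terms are $-\frac{13}{32}\mu J$ and $\frac1{32}\mu J+O(\mu^2)$. The leading part of $\D_{\rm odd}$ is thus $-\frac34\mu\sigma J$, as claimed.
\end{proof}

\subsection{Resonant wave packets}

Write $f(t)=e^{-t\F\px}f$, $g(t)=e^{t\F\px}g$, and
\begin{gather*}
I(t)=\int_0^te^{-(t-t')\F\px}\D_{\rm odd}(f(t'),g(t'))\,\dd t',\\
(f_2,g_2)(t)=\int_0^te^{(t-t')X_1^\mu}W(f(t'),g(t'))\,\dd t'.
\end{gather*}
Fix an even function $\chi\in C_c^\infty(-1,1)$, nonnegative and of integral one. For small $\delta>0$, define real Schwartz functions by
\begin{equation}\label{packets}
\hat f(y)=\delta^{-1/2}\sum_\pm\chi\Big(\frac{y\pm1}\delta\Big),\qquad
\hat\Sigma(y)=\delta^{-1}\sum_\pm\chi\Big(\frac{y\pm1/2}\delta\Big),\qquad g(x)=\mu\Sigma'(\mu x).
\end{equation}
For $\mu\le\delta$, we have $|g|_{H^k}\lesssim(\mu/\delta)^{1/2}$, and Lemma \ref{lemE} bounds $(f,g)$ in each $E^k$ independently of $\delta$ and $\mu$. The $W^{N,1}$ norm of $(f,g)$ is bounded in terms of $\delta$ and $N$.

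\begin{lem}\label{reson}
There are $c_*,c>0$ such that, for small $\delta$, $\mu\le\mu_0(\delta,k)$ and $t=c_*/(\delta\mu)$, the functions \eqref{packets} satisfy
\[
|\hat I(t)|_{L^2(1,3)}\ge c\,\delta^{-1/2},\qquad |g_2(t)|_{E^k}\le1.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lemE}, $|\px(g(t')^2)|_{E^k}\lesssim|\px(g(t')^2)|_{H^k}+|\hat g|_{L^1}^2\le C_\delta\mu^2$. This gives the second bound.

The error in Lemma \ref{coupling} contributes at most $C_\delta\mu^{1/2}$ to $I(t)$. Let $I_0$ be the contribution of the leading term. Up to a nonzero numerical factor, the integral of $e^{it\omega_\mu}\hat I_0$ over $[2-3\delta,2+3\delta]$ is
\[
\mu\iiint_{\xi_1,\xi_2>0}\xi^2\xi_1\xi_2\,\hat f(\xi_1)\hat f(\xi_2)\hat\Sigma(\nu)\int_0^te^{it'\Omega}\,\dd t'\,\dd\xi_1\dd\xi_2\dd\nu,
\]
where
\[
\Omega=\omega_\mu(\xi+\mu\nu)-\omega_\mu(\xi_1)-\omega_\mu(\xi_2)+\omega_\mu(\mu\nu)=\mu\big(2\nu-\tfrac12\xi_1\xi_2\xi\big)+O(\mu^2).
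\]
The amplitude is nonnegative, and its mass is comparable to $\delta$ on each of the sets $\nu>0$ and $\nu<0$. On the first set $\Omega=O(\mu\delta)$, so the time integral has real part at least $t/2$ if $c_*$ is small. On the second set $|\Omega|\ge\mu$, so the time integral has modulus at most $2/\mu$. For small $\delta$, the real part of the triple integral is therefore bounded below by a positive constant. The Cauchy-Schwarz inequality concludes.
\end{proof}

\subsection{From the coupling term to the lower bound}

\begin{proof}[Proof of Theorem \ref{opt}]
We shall choose $\delta$ in terms of $n$ and $K$. Let $\tau=c_*/\delta$, let $M$ exceed the $W^{N,1}$ norm of the pair \eqref{packets}, and take $\mu_0$ from Lemma \ref{reson}, with $k\gg n$. Suppose that the conclusion fails for some $\mu\le\mu_0$ and some $(\N',\Psi)$. We let $\eps\to0$. The constants in $O_*(\cdot)$ may depend on everything except $\eps$.

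Take any Schwartz pair with $|(f,g)|_{W^{N,1}}<M$. Consider the two rescaled solutions with data
\[
u(0)=\eps(f,\pm g)-\eps^2Q^\mu(f,\pm g).
\]
Let $\tilde w=\N(u)$, so that $\tilde w(0)=\eps(f,\pm g)+O(\eps^3)$. We write $\Delta$ for the value of a quantity with the sign $+$ minus its value with the sign $-$. Iterating Duhamel's formula in \eqref{wtilde} gives
\begin{align}
\tilde w(t)&=\eps(f(t),\pm g(t))+\eps^2(f_2(t),g_2(t))+O_*(\eps^3),\label{w2}\\
\Delta\tilde w^+(t)&=e^{-t\F\px}\Delta\tilde w^+(0)+\eps^3I(t)+O_*(\eps^4).\label{w3}
\end{align}
For the second line, we used that $W^+$ depends only on $\tilde w^+$, so that $\Delta W^+=O_*(\eps^4)$. Our assumption and Definition \ref{defdec}(b) give, for each $t\le\tau/\mu$ and small $\eps$,
\begin{equation}\label{fail}
|\Delta\N'(u(t))-e^{-t\F\px}\Delta\N'(u(0))|_{L^2}\le2\eps^3+O_*(\eps)\,|\Delta\N'(u(0))|_{H^2}.
\end{equation}

Let $\Theta$ be the symmetric bilinear map with $\Theta(u,u)=Q'(u,u)-\ell(D)Q^\mu(u)^+$, and let $\Theta^{+-}(f,g)=2\Theta((f,0),(0,g))$. In $H^2$ we have
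\[
\N'(u)=\ell(D)\tilde w^++\Theta(\tilde w,\tilde w)+O(|u|_{E^k}^3).
\]
By \eqref{w2},
\begin{multline}\label{DN}
\Delta\N'(u(t))=\ell(D)\Delta\tilde w^+(t)+2\eps^2\Theta^{+-}\big(f(t)+\eps f_2(t),g(t)\big)\\
+4\eps^3\Theta\big((0,g(t)),(0,g_2(t))\big)+O(\eps^3)+O_*(\eps^4).
\end{multline}
The constants in the terms $O(\eps^3)$ depend only on $n$, $K$ and the norms of $(f,g)$ in the scale $E^k$.

\emph{Step 1: the terms of order $\eps^2$.} By \eqref{fail} and \eqref{DN},
\[
\Theta^{+-}(f(t),g(t))=e^{-t\F\px}\Theta^{+-}(f,g),\qquad 0\le t\le\tau/\mu.
\]
By bilinearity, this holds for all Schwartz pairs. The kernel theorem and translation invariance provide a tempered distribution $\vartheta(\xi_1,\xi_2)$ such that $\Theta^{+-}(f,g)(x)=\langle\vartheta,e^{ix\xi}\hat f\otimes\hat g\rangle$. Differentiating at $t=0$, we find
\[
\big(\omega_\mu(\xi)-\omega_\mu(\xi_1)+\omega_\mu(\xi_2)\big)\vartheta=0.
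\]
As $\gamma_2>0$, the support of $\vartheta$ lies in $\{\xi_2=0\}$. Thus $\Theta^{+-}(f,g)=0$ whenever $f,g$ are Schwartz functions and $\hat g$ vanishes near $0$.

\emph{Step 2: the terms of order $\eps^3$.} Take the pair \eqref{packets} and $t=\tau/\mu$. The function $f_2(t)$ is Schwartz, so the term $\Theta^{+-}$ in \eqref{DN} vanishes. Hence $\Delta\N'(u(0))=O(\eps^3)$, and \eqref{fail} gives $\Delta\N'(u(t))=O(\eps^3)$ in $L^2$. Using \eqref{w3}, \eqref{DN} and $|g_2(t)|_{E^k}\le1$, we obtain in the limit
\[
|\hat I(t)|_{L^2(1,3)}\le C(n,K).
\]
This contradicts Lemma \ref{reson} if $\delta$ was chosen small enough.
\end{proof}

\section{Large amplitudes and general Sobolev data}\label{seclarge}

We restore the parameter $\eps$ and prove Theorem \ref{large}. Let $L=(\F-1)\px$, whose symbol belongs to $\mu\cM$. The diagonalization of \cite[Proposition 1.6]{Em2}, combined with $\eps(\F-1)=O(\mu\eps)$, states that in $H^k$,
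\begin{equation}\label{diag}
\begin{cases}
\pt R+\lambda_+(\eps R,\eps S)\px R+LR=O(\mu\eps),\\
\pt S+\lambda_-(\eps R,\eps S)\px S-LS=O(\mu\eps).
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{large}]
Let $k\ll j\ll n$. By Lemma \ref{lemWh}, $r$ and $s$ are bounded in $H^{j+3}$ on $[0,T/\eps]$. We write $\lambda_\pm$ for $\lambda_\pm(\eps\tilde R,\eps\tilde S)$.

\emph{Step 1: existence of the phases.} The system \eqref{phases} is diagonal hyperbolic, hence locally well-posed in $H^{j+1}$. As long as $(\alpha,\beta)$ stays in a small ball of this space, $\tilde R$ and $\tilde S$ are bounded in $H^{j+1}$ by Lemma \ref{lemcomp}. The energy estimate then gives $\frac{\dd}{\dd t}|(\alpha,\beta)|_{H^{j+1}}\lesssim\eps$. For small $T$, the solution stays in this ball up to the time $T/\eps$.

\emph{Step 2: the slopes are $O(\eps)$.} Let $Y=|(\px\alpha,\px\beta)|_{H^{j-1}}$. The errors of this step are measured in $H^{j-1}$. The function $g=(1+\F)^{-1}s$ satisfies $(\pt+\px)g=\px s+O(\eps)$. By \eqref{phases}, $(\pt+\lambda_+\px)(x+\beta)=1+O(\eps+Y)$. So $\tilde g=g(t,x+\beta)$ satisfies
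\[
(\pt+\lambda_+\px)\tilde g=\px\tilde S+O(\eps+Y).
\]
Differentiating the equation for $\alpha$, we deduce
\[
(\pt+\lambda_+\px)\big(\px\alpha-\tfrac\eps2\tilde g\big)=O(\eps^2+\eps Y).
\]
A symmetric identity holds for $\px\beta$. The energy estimate for transport equations gives $Y(t)\lesssim\eps+\eps\int_0^tY$, hence $Y\lesssim\eps$ on $[0,T/\eps]$.

\emph{Step 3: consistency.} By \eqref{Wh} and \eqref{phases}, $\pt\tilde R+\lambda_+\px\tilde R=-(Lr)\circ(\Id+\alpha)$. For $0\le\theta\le1$, let $r_\theta=r\circ(\Id+\theta\alpha)$ and $\nu=\alpha/(1+\theta\px\alpha)$. Then $\partial_\theta r_\theta=\nu\px r_\theta$, and
\[
\partial_\theta\big((Lr_\theta)\circ(\Id+\theta\alpha)^{-1}\big)=\big([L,\nu]\px r_\theta\big)\circ(\Id+\theta\alpha)^{-1}.
\]
By Step 2, $|\px\nu|_{H^{j-2}}\lesssim\eps$. The right-hand side is thus $O(\mu\eps)$ in $H^k$, by Lemma \ref{lemM}(iii). Integrating in $\theta$ gives $(Lr)\circ(\Id+\alpha)=L\tilde R+O(\mu\eps)$. The same argument applies to $\tilde S$, so $(\tilde R,\tilde S)$ satisfies \eqref{diag}.

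\emph{Step 4: stability.} The difference $V=(R-\tilde R,S-\tilde S)$ vanishes initially. Since $L$ is skew-adjoint, the energy estimate for \eqref{diag} gives $\frac{\dd}{\dd t}|V|_{H^k}\lesssim\eps|V|_{H^k}+\mu\eps$. Gr\"onwall's lemma concludes.
\end{proof}

\appendix
\section{Technical tools}

\begin{lem}\label{lemE}
For $g\in H^1$ and $f\in L^1\cap L^2$,
\[
[\px g]\lesssim|\hat g|_{L^1}\lesssim|g|_{H^1},\qquad [f]\lesssim|f|_{L^1}+|f|_{L^2}.
\]
The space $E^k$ is complete, $e^{t\F\px}$ is a continuous group of isometries on it, and $|fg|_{E^k}\lesssim|f|_{H^k}|g|_{H^k}$.
\end{lem}

\begin{proof}
The first bound holds because $\ip e^{t\F\px}\px g=e^{t\F\px}g$. For the second, choose $y_0>0$, depending on $\mu_{\max}$, such that $|\omega_\mu'''|\ge\mu/2$ on $[0,y_0]$. The frequencies $|y|>y_0$ contribute $O(|f|_{L^2})$ to $\ip e^{t\F\px}f$, by the Cauchy-Schwarz inequality. The others contribute $\mathcal K_t*f$, where the kernel
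\[
\mathcal K_t(x)=\frac1\pi\int_0^{y_0}\sin(xy+t\omega_\mu(y))\,\frac{\dd y}y
\]
tends to $\pm\frac12$ at $\pm\infty$. Let $y_1=\min(y_0,(\mu|t|)^{-1/3})$. On $[0,y_1]$ the phase is $(x+t)y+O(\mu|t|y^3)$, so this part is a sine integral plus $O(1)$. If $y_1<y_0$, van der Corput's lemma for the third derivative \cite[Section VIII.1.2]{Stein} bounds the remaining part by $C(\mu|t|)^{-1/3}/y_1=C$. Hence $|\mathcal K_t|\lesssim1$, which proves the second bound and the product estimate.

Completeness follows from the uniform convergence of the primitives. Continuity of the group follows from $e^{t\F\px}f-f=\px\int_0^t\F e^{t'\F\px}f\,\dd t'$.
\end{proof}

Let $\cM$ be the class of smooth functions of one or two variables, possibly depending on $\mu$, each derivative of which is bounded by a polynomial independent of $\mu$. It contains all real powers of $F$. We set
\[
\Op(p)(f,g)(x)=\frac1{4\pi^2}\iint e^{ix(\xi_1+\xi_2)}p(\xi_1,\xi_2)\hat f(\xi_1)\hat g(\xi_2)\,\dd\xi_1\dd\xi_2.
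\]

\begin{lem}\label{lemM}
Let $p\in\cM$ and $k\ge1$, and let $n$ be large enough.
\begin{itemize}
\item[(i)] If $p$ vanishes on the kernel of a nonzero linear form $l$, then $p/l\in\cM$. If $1/p$ is polynomially bounded, then $1/p\in\cM$. If $p$ is even, then $\mu^{-1}(p(\sqrt\mu\,\cdot)-p(0))\in\cM$.
\item[(ii)] $|p(D)f|_{E^k}\lesssim|f|_{E^n}$ and $|\Op(p)(f,g)|_{E^k}\lesssim|f|_{H^n}|g|_{H^n}$.
\item[(iii)] For $\phi\in P^{n+1}$, $[p(D),\phi]f=\Op\big(\frac{p(\xi_1+\xi_2)-p(\xi_1)}{i\xi_2}\big)(f,\phi')$. Its $H^k$ norm is $O(|f|_{H^n}|\phi'|_{H^n})$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from Taylor's formula and the chain rule. In (ii), the Sobolev bounds follow from Young's inequality. Next, write $p(y)=p(0)+iy\tilde p$ in one variable, and $p(\xi_1,\xi_2)=p(\xi_1,-\xi_1)+i(\xi_1+\xi_2)\tilde p$ in two variables, with $\tilde p\in\cM$. The first terms give a multiple of $f$ or a product of two Sobolev functions, and the second terms give derivatives. Lemma \ref{lemE} then applies.

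The identity in (iii) is immediate for $\phi\in H^{n+1}$. In general, multiply $\phi$ by a cutoff $\chi_0(x/j)$. These functions converge to $\phi$ boundedly and pointwise as $j\to\infty$, and their derivatives converge in $H^n$.
\end{proof}

\begin{lem}\label{lemcomp}
Let $k\ge3$, and let $\phi,\tilde\phi$ be small in $P^k$. Composition with $\Id+\phi$ is uniformly bounded on $H^k$ and on $E^k$, and
\begin{equation}\label{complip}
|g\circ(\Id+\phi)-g\circ(\Id+\tilde\phi)|_{E^k}\lesssim|g|_{H^{k+1}}|\phi-\tilde\phi|_{P^k}.
\end{equation}
The map $(g,\phi)\mapsto g\circ(\Id+\phi)^{-1}$ is regular from the scale $E^k\times P^k$ to the scale $E^k$, and likewise with $H^k$ in place of $E^k$. Its expansion in $\phi$ begins with $g-\phi g'+\frac12(\phi^2g')'$.
\end{lem}

\begin{proof}
The $H^k$ bound follows from a change of variables and the chain rule. Let $\dot\phi=\phi-\tilde\phi$ and $a=\Id+\tilde\phi+\theta\dot\phi$. The difference in \eqref{complip} is the integral over $\theta\in[0,1]$ of
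\[
\dot\phi\;g'\circ a=\px\big((\dot\phi/a')\,g\circ a\big)-(\dot\phi/a')'\,g\circ a.
\]
The left-hand side gives the $H^k$ estimate. By Lemma \ref{lemE}, the seminorm $[\,\cdot\,]$ of the right-hand side is $O(|g|_{H^1}|\dot\phi|_{P^3})$. This proves \eqref{complip}, and taking $\tilde\phi=0$ gives the bound on $E^k$.

Let $\Pi_\phi g=(g/(1+\phi'))\circ(\Id+\phi)^{-1}$. This operator is bounded on $H^k$ for $\phi$ small in $P^{k+1}$. For test functions $\chi_0$ we have $\int\chi_0\,\Pi_\phi g=\int g\,\chi_0(x+\phi)$. Taylor's formula for $\chi_0$ gives
\[
\Pi_{\phi+\dot\phi}\,g=\sum_{i\le j}\frac{(-\px)^i}{i!}\Pi_\phi(\dot\phi^ig)+\frac{(-\px)^{j+1}}{j!}\int_0^1(1-\theta)^j\,\Pi_{\phi+\theta\dot\phi}(\dot\phi^{j+1}g)\,\dd\theta.
\]
So $\Pi_\phi g-g$ is the $x$-derivative of a regular map with values in the Sobolev scale. The remaining claims follow from $g\circ(\Id+\phi)^{-1}=\Pi_\phi(g+\phi'g)$.
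\end{proof}

\begin{lem}\label{lemWh}
Let $k\ge1$ and $|w_0|_{E^{k+1}}\lesssim\eps$. The equation $\pt w=X_1^\mu w+W(w)$ with data $w_0$ has a unique solution on some interval $[0,T/\eps]$, with $T$ uniform on $\mathcal A$ and $|w|_{E^{k+1}}\lesssim\eps$. If $|\tilde w|_{E^{k+1}}\lesssim\eps$ and $\tilde w$ solves the same equation with a source $\D$, then
\[
|\tilde w(t)-w(t)|_{E^k}\lesssim|\tilde w(0)-w_0|_{E^k}+\int_0^t|\D|_{E^k}.
\]
The same holds in the scale $H^k$, and the flow of the first component satisfies Definition \ref{defdec}(b).
\end{lem}

\begin{proof}
The operator $X_1^\mu$ is skew-adjoint and commutes with derivatives. The Sobolev statements thus follow from the energy method, as for the Burgers equation. The seminorms are controlled by Duhamel's formula and the bound
\[
[W(\tilde w)-W(w)]\lesssim|\tilde w+w|_{H^1}|\tilde w-w|_{H^1}.
\]
The $L^2$ norm of $W(\tilde w)-W(w)$ obeys the same bound. Together with the case $k=1$, this gives the last claim.
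\end{proof}

\begin{prop}\label{known}
For every $k\ge3$ there is $n$ such that the following holds, uniformly for $0<\mu\le\mu_{\max}$.
\begin{itemize}
\item[(i)] For $\zeta$ small in $H^n$, $\frac1\mu\mathcal G^\mu[\zeta]\psi=-\px((1+\zeta)\overline V)$, where $|\overline V|_{H^k}\lesssim|\px\psi|_{H^n}$.
\item[(ii)] The map $\zeta\mapsto\mathcal G^\mu[\zeta]\psi$ is differentiable there. Its derivative in the direction $\dot\zeta$ is
\[
-\mathcal G^\mu[\zeta](\dot\zeta\underline w)-\mu\px\big(\dot\zeta(\px\psi-\underline w\px\zeta)\big),\qquad
\underline w=\frac{\mathcal G^\mu[\zeta]\psi+\mu\px\zeta\px\psi}{1+\mu(\px\zeta)^2}.
\]
\item[(iii)] For every $M$ there are $\eps_0,T,C>0$ such that, if $\eps\le\eps_0$ and $|\zeta_0|_{H^n}+|\px\psi_0|_{H^n}\le M$, then \eqref{WW} has a unique solution on $[0,T/\eps]$. The pair $(\zeta,\px\psi)$ is continuous and bounded by $C$ in $H^k$.
\end{itemize}
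\end{prop}

\begin{proof}
See respectively Section 3.6, Theorem 3.21 and Theorem 4.16 of \cite{Lannes}, and also \cite{Em1} for (i). In (iii), the smallness of $\eps$ ensures the non-cavitation and Rayleigh-Taylor conditions.
\end{proof}

\end{document}
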